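\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde O}
\newcommand{\MM}{\mathcal M}
\newcommand{\F}{\mathbb F}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Mid}{\mathrm{Mid}}
\newcommand{\rank}{\operatorname{rank}}

\title{Faster Bounded-Difference Min-Plus Product of Thin Matrices\\ via Selected Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Bringmann, Grandoni, Saha and Vassilevska Williams gave the first truly sub-cubic algorithm for the $(\min,+)$-product of bounded-difference matrices. The best running time known today, due to Chi, Duan, Xie and Zhang and extended to rectangular matrices by D\"urr, is the geometric mean of the trivial time and the time for an ordinary matrix product of the same shape. We beat this bound by a polynomial factor for thin shapes. For every $0<\beta<1/2$ there is a $\gamma>0$ such that an $n\times n^\beta$ by $n^\beta\times n$ product takes time $O(n^{2+\beta/2-\gamma})$. One of the two matrices may be arbitrary, and the small dimension may be in any position.

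The main tool is a data structure for single entries of an $N\times D$ by $D\times N$ product, with truly sub-quadratic preprocessing and arbitrarily small polynomial query time. This was known for $D$ up to $N^{0.172}$. We obtain it for $D\le N^\beta$ with any $\beta<1/2$, and for polynomial entries. We do not improve the exponent $(3+\omega)/2$ for square matrices.
\end{abstract}

\section{Introduction}

For an $n_1\times n_2$ matrix $A$ and an $n_2\times n_3$ matrix $B$, let $A\star B$ denote the $(\min,+)$-product, with entries $\min_k(A_{i,k}+B_{k,j})$. We call $(n_1,n_2,n_3)$ its \emph{shape}. For general square matrices the problem is equivalent to All-Pairs Shortest Paths, and only recently did Alman and Vassilevska Williams~\cite{AV} bring its exponent slightly below $3$. Much larger savings are possible when neighboring entries are close.

\begin{definition}
Let $W\ge1$ be an integer. An integer matrix $A$ is \emph{one-sided $W$-BD} if
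\[
\text{(i) } |A_{i,k}-A_{i+1,k}|\le W \text{ for all } i,k,\qquad\text{or}\qquad \text{(ii) } |A_{i,k}-A_{i,k+1}|\le W\text{ for all } i,k.
\]
It is a \emph{bounded-difference} (BD) matrix if both conditions hold with $W=O(1)$.
\end{definition}

Bringmann, Grandoni, Saha and Vassilevska Williams~\cite{BGSV} multiplied $n\times n$ BD matrices in time $O(n^{2.8244})$, and also treated the case in which $A$ is one-sided $W$-BD and $B$ is arbitrary. The fastest known method is that of Chi, Duan, Xie and Zhang~\cite{CDXZ}, extended to rectangular shapes by D\"urr~\cite{Durr}. Up to factors $n^{o(1)}$, it takes time
\begin{equation}\label{eq:known}
\sqrt{W\cdot n_1n_2n_3\cdot \MM(n_1,n_2,n_3)},
\end{equation}
where $\MM$ is the cost of an ordinary matrix product. With the current bounds on $\MM$, this gives:
\begin{itemize}\itemsep0pt
\item[(a)] time $n^{2.625+o(1)}\sqrt W$ for square matrices, since $\omega\le 9/4$~\cite{OAI};
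\item[(b)] time $n^{2+o(1)}\sqrt{dW}$ if two dimensions equal $n$ and the third is $d\le\sqrt n$, since $\MM(n,\sqrt n,n)=n^{2+o(1)}$~\cite{Uzn}.
\end{itemize}

\subsection{Our Result}

We improve (b) polynomially for every exponent of $d$ strictly between $0$ and $1/2$.

\begin{theorem}\label{thm:bd}
For every $0<\beta<1/2$ there is a $\gamma>0$ such that a $(\min,+)$-product of BD matrices of shape $(n,n^\beta,n)$ can be computed in randomized time $O(n^{2+\beta/2-\gamma})$.
\end{theorem}

This is the case $W=O(1)$, $\delta<\beta/2$ of a more general statement.

\begin{theorem}\label{thm:general}
For all $0<\beta<1/2$ and $\delta>0$ there is a $\gamma>0$ such that the following holds. Let $A$ be one-sided $W$-BD and let $B$ be arbitrary. Suppose that two of the three dimensions equal $n$ and the third is $d\le n^\beta$. Then $A\star B$ can be computed in randomized time $O(n^{2-\gamma}\sqrt{dW}+n^{2+\delta})$.
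\end{theorem}

Most of the work goes into the following algebraic result.

\begin{theorem}\label{thm:select}
For all $0<\beta<1/2$ and $\delta>0$ there is a $\gamma>0$ such that the following holds. Let $X$ and $Y$ be $N\times D$ and $D\times N$ matrices with $D\le N^\beta$, whose entries are integer polynomials of degree less than $p\le N$. After deterministic preprocessing in time $O(pN^{2-\gamma})$, any coefficient of any entry of $XY$ can be computed in time $O(N^\delta)$.
\end{theorem}

For $p=1$, such a data structure was found in~\cite{AV} for $\beta<0.1204$, and Majdoddin~\cite{Maj} extended the range of thin products to $0.172$. Theorem~\ref{thm:select} covers the whole range in which the full product is known to take quadratic time, except for its endpoint.

\paragraph{What we do not prove.}
The statement one would most like is that (a) can be improved as well. We have neither proved nor disproved it. Our method uses that a small increase of the inner dimension of a thin product is free, and this fails for square products. Our constant $\gamma$ is very small, and we make no attempt to estimate it. For $d<n^{0.172}$, a better constant can presumably be extracted from~\cite{AV,Maj}.

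\subsection{Our Approach}

The algorithm has three phases. The first and third are a version of the method of~\cite{CDXZ}. The gain comes from the second.

\paragraph{Phase 1: From minimizing to counting.}
By bit scaling, it suffices to count, for a given matrix $C$ and each pair $(i,j)$, the indices $k$ with $A_{i,k}+B_{k,j}=C_{i,j}$.

\paragraph{Phase 2: Counting modulo a prime.}
The solutions of this equation modulo $p$ are counted by a product of matrices of polynomials. That product has about $pn^2$ coefficients, of which only $2n^2$ are needed. We avoid computing the rest.

A bilinear algorithm forms some products and then applies a linear map $H$ to them. Suppose that there are barely more products than outputs, and that $H$ is \emph{non-rigid}: $H=L+S$, with $L$ of low rank and $S$ sparse. Expand a tensor power of $L+S$. Terms with few factors $L$ are sparse, so we evaluate them when a query arrives. Terms with many factors $L$ have small rank, so we tabulate them in advance. Tabulating them only requires matrix products with a slightly larger inner dimension.

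It remains to find such an algorithm for every $\beta<1/2$. We go through the recent construction of matrix products from polynomial products~\cite{OAI,Uzn} and keep track of $H$. It turns out that $H$ can be assembled from a constant number of Kronecker powers, Fourier matrices and sparse matrices. All of these are non-rigid.

\paragraph{Phase 3: Removing false matches.}
For a random prime, few triples satisfy the equation modulo $p$ but not over the integers. Bounded differences let us list them by repeatedly halving intervals.

\subsection{Applications}

In~\cite{BGSV}, Language Edit Distance, RNA-folding and Optimum Stack Generation are reduced to scored parsing for BD grammars, without changing the input string. Parsing a whole string uses square products, so we do not speed it up. Thin products arise when a string that has already been parsed is extended.

\begin{theorem}\label{thm:append}
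Fix $0<\beta<1/2$ and a BD grammar of constant size in Chomsky normal form. Given the scores of all substrings of a string of length $n$, the scores after appending $\lfloor n^\beta\rfloor$ terminals can be computed in randomized time $O(n^{2+\beta/2-\gamma})$, for some $\gamma>0$.
\end{theorem}

Using~\eqref{eq:known} instead gives $n^{2+\beta/2+o(1)}$. Theorem~\ref{thm:select} also widens the range of the results of~\cite{AV} on lopsided triangle counting and hinted matrix-vector products (Corollary~\ref{cor:select}).

\subsection{Related Work}

\paragraph{Structured $(\min,+)$-products.}
The bounds of~\cite{BGSV} were generalized and improved in~\cite{VX,GPVX,CDX} before~\cite{CDXZ}. Jin, Park, Saha and Xu~\cite{JPSX} derandomized the algorithm of~\cite{CDXZ}.

\paragraph{Selected entries.}
The idea of computing selected entries in less time than it takes to write the product is due to~\cite{AV}, as is the division of the work into a precomputed part and a short sum per query. That paper prunes a particular algorithm of Coppersmith. Chan, Itakura, Ma and Yu~\cite{CIMY} obtain a similar trade-off for subset convolution. Saha and Ye~\cite{SY} combine the theorem of~\cite{AV} with hashing modulo primes for the general $(\min,+)$-product.

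\paragraph{Matrix multiplication and rigidity.}
The constructions in Lemmas~\ref{lem:sep} and~\ref{lem:degen} are adapted from OpenAI's proof of $\omega\le9/4$~\cite{OAI}; see~\cite{ABZ} for an exposition. The threshold $1/2$ for full products is due to Uzna\'nski~\cite{Uzn}. We need more than these bounds on the rank, so we prove the versions that we use. Non-rigidity of Kronecker powers is due to Alman~\cite{Alman}, following Alman and Williams~\cite{AW}. For Fourier matrices it is due to Dvir and Liu~\cite{DL}. Our contribution is to carry non-rigidity through the construction and to turn it into a data structure.

\subsection{Preliminaries and Notation}

We use the word RAM, and all input integers are polynomially bounded. Randomized algorithms are always correct and meet their time bounds with high probability. The notation $\tO$ hides polylogarithmic factors.

We use three published results. First, $\MM(n,n^{0.1},n)=n^{2+o(1)}$ by a bilinear algorithm~\cite{Cop}. Second, if a straight-line program computes a polynomial, then all its first partial derivatives can be computed with a constant factor more operations~\cite{BS}. The third is the following.

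\begin{lemma}[Dvir and Liu~\cite{DL}]\label{lem:DL}
There is an absolute constant $c_0>0$ such that for every $\delta>0$ there is a $c>0$ with the following property. For all large $Q$, every complex $Q\times Q$ Toeplitz matrix is the sum of a matrix of rank at most $Q/\exp(c(\log Q)^{c_0})$ and a matrix with at most $Q^\delta$ nonzero entries per row.
\end{lemma}

\paragraph{Organization.}
Section~\ref{sec:bd} derives Theorem~\ref{thm:general} from Theorem~\ref{thm:select}. Section~\ref{sec:light} constructs a matrix multiplication algorithm with a non-rigid output map, and Section~\ref{sec:select} uses it to prove Theorem~\ref{thm:select}. Section~\ref{sec:appl} contains the applications.

\section{Fast Thin Bounded-Difference $(\min,+)$-Product}\label{sec:bd}

If $W>n$, the trivial algorithm takes time $O(n^2d)\le O(n^{7/4}\sqrt{dW})$, so we assume $W\le n$. By adding a constant we make all entries nonnegative. For a matrix $C$, the \emph{slack} of a triple is
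\[
\sigma(i,k,j)=A_{i,k}+B_{k,j}-C_{i,j}.
\]
The \emph{distinguished index} is $i$ in case (i) and $k$ in case (ii).

\subsection{Phase 1: From minimizing to counting}

\begin{lemma}\label{lem:scale}
Computing $A\star B$ reduces, in time $\tO(n^2)$, to $O(\log n)$ instances of the following problem of the same shape. We are given $A,B,C$ such that incrementing the distinguished index changes $\sigma$ by at most $3W$. For every $(i,j)$, we must count the $k$ with $\sigma(i,k,j)=0$.
\end{lemma}
\begin{proof}
In case (ii), first replace $B_{k,j}$ by $\min_{k'}(B_{k',j}+W|k-k'|)$, using two sweeps per column. This preserves the product, because $A_{i,k}+W|k-k'|\ge A_{i,k'}$. Afterwards $B$ also changes by at most $W$ when $k$ is incremented.

Let $C^{(l)}=\lfloor A/2^l\rfloor\star\lfloor B/2^l\rfloor$. This matrix is zero for some $l=O(\log n)$. Each entry of $C^{(l)}-2C^{(l+1)}$ is $0$, $1$ or $2$. So we obtain $C^{(l)}$ by counting with the rounded matrices and the three candidates $C=2C^{(l+1)}+\{0,1,2\}$, and taking for each entry the smallest candidate with a nonzero count.

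Rounding preserves the bound $W$ on differences. In case (ii), the slack therefore changes by at most $2W$ with $k$. In case (i), $C^{(l+1)}$ changes by at most $W$ with $i$, so the slack changes by at most $3W$.
\end{proof}

\subsection{Phase 2: Counting modulo a prime}

Let $\gamma_0\le1/4$ be the constant of Theorem~\ref{thm:select} for $\beta$ and $\delta/2$.

\begin{lemma}\label{lem:count}
For $p\le n$, the numbers $|\{k:\sigma(i,k,j)\equiv0\pmod p\}|$ can be computed for all $(i,j)$ in time $\tO(pn^{2-\gamma_0}+n^{2+\delta/2})$.
\end{lemma}
\begin{proof}
The required numbers are the derivatives with respect to $z_{i,j}$, at the all-ones point, of
\[
\Phi=\sum_{\sigma(i,k,j)\equiv 0\ (\mathrm{mod}\ p)}x_{i,k}\,y_{k,j}\,z_{i,j}.
\]
Suppose that $k$ is the index with $d$ values. Put $X_{i,k}=x_{i,k}t^{A_{i,k}\bmod p}$ and $Y_{k,j}=y_{k,j}t^{B_{k,j}\bmod p}$. The factor multiplying $z_{i,j}$ in $\Phi$ is the sum of the coefficients of $t^c$ and $t^{c+p}$ in $(XY)_{i,j}$, where $c=C_{i,j}\bmod p$. Thus $2n^2$ queries to Theorem~\ref{thm:select} evaluate $\Phi$.

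Up to signs, the congruence is symmetric in $A,B,C$. So we can evaluate $\Phi$ in the same way if the short index is $i$ or $j$. The algorithm of Section~\ref{sec:select} is a straight-line program in the coefficients of $X$ and $Y$. By~\cite{BS}, we obtain all derivatives of $\Phi$ within the same time bound.
\end{proof}

\subsection{Phase 3: Removing false matches}

A triple is a \emph{false match} if its slack is a nonzero multiple of $p$.

\begin{lemma}\label{lem:false}
If $p$ is a uniformly random prime in $[P,2P]$, where $2\le P\le n$, then all false matches can be listed in expected time $\tO(n^2+n^2dW/P)$.
\end{lemma}
\begin{proof}
A \emph{line} is a set of triples that differ only in the distinguished index. There are at most $n^2$ lines. Cut each into intervals of length at most $\lambda_0$, where $\lambda_0=\Theta(\max(1,P/W))$ is a power of two. This produces $O(n^2+n^2dW/P)$ intervals.

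We process levels $\lambda=\lambda_0,\lambda_0/2,\dots,2$. An interval at level $\lambda$ is \emph{alive} if the slack of its first triple is within $3W\lambda$ of a nonzero multiple of $p$. This can be tested in constant time. We discard the other intervals and halve the alive ones. The single triples that remain are tested directly. An interval containing a false match is alive, so none is missed.

A fixed interval is alive only if $p$ divides one of $O(W\lambda)$ nonzero, polynomially bounded integers. Each has $O(\log n)$ prime factors, and there are $\Omega(P/\log P)$ choices for $p$. So the probability is $\tO(W\lambda/P)$. There are $O(n^2+n^2d/\lambda)$ possible intervals at level $\lambda$, and $\lambda=O(P/W)$ at every level that we process. Hence the expected number of alive intervals per level is $\tO(n^2+n^2dW/P)$.
\end{proof}

\subsection{Running Time}

Subtracting the false matches from the counts of Phase~2 solves the problem of Lemma~\ref{lem:scale}. Choose $P=\lceil n^{\gamma_0/2}\sqrt{dW}\rceil$, so that $2P\le n$ for large $n$. The expected time is
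\[
\tO\big(Pn^{2-\gamma_0}+n^{2+\delta/2}+n^2dW/P\big)=\tO\big(n^{2-\gamma_0/2}\sqrt{dW}+n^{2+\delta/2}\big).
\]
Restarting with a new prime whenever Phase~3 exceeds twice its expected time bound gives the bound with high probability. This proves Theorem~\ref{thm:general}.

\section{Matrix Multiplication with a Non-Rigid Output Map}\label{sec:light}

\subsection{Light reductions}

Let $\F$ be the field of algebraic numbers. A \emph{map} is a bilinear map over $\F$ with fixed output coordinates, and $|T|$ is its number of outputs. We identify maps that differ by invertible linear changes of the inputs or by a permutation of the outputs. We write $\ang{k}$ for $k$ independent scalar products and $\ang{a,b,c}$ for the matrix product of shape $(a,b,c)$. The \emph{mirror} of a map is obtained by exchanging its arguments. The mirror of $\ang{a,b,c}$ is $\ang{c,b,a}$.

We write $T\to T'$ if there are matrices $U,V,H$ over $\F(\eps)$ with
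\[
H\,T(Ux,Vy)=T'(x,y)+O(\eps).
\]
We call $H$ the \emph{output matrix} of this reduction. Reductions can be tensored. They can also be composed, after substituting a high power of $\eps$ for $\eps$ in the first one. Their output matrices are then tensored or multiplied, and the substitution affects neither rank nor sparsity.

We will work with sequences of maps indexed by an integer $m\to\infty$. For a fixed map $T$, let $[T]$ be the sequence $(T^{\otimes m})_m$.

\begin{definition}
A sequence of matrices $H_m$ with $q_m$ rows is \emph{non-rigid} if, for all constants $c,\delta>0$ and all large $m$, we can write $H_m=L+S$, where $\rank L\le q_m/m^c$ and $S$ has at most $2^{\delta m}$ nonzero entries per row.

There is a \emph{light reduction} $(T_m)\Rightarrow(T'_m)$ if $|T_m|\le m^{O(1)}|T'_m|$ and $\ang{k_m}\otimes T_m\to T'_m$ with non-rigid output matrices, for some $k_m\le m^{O(1)}$.
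\end{definition}

\begin{lemma}\label{lem:closure}
Light reductions can be composed and tensored.
\end{lemma}
\begin{proof}
Let $H=L+S$ and $H'=L'+S'$. Then
\[
H'H=S'S+(L'H+S'L),\qquad H\otimes H'=S\otimes S'+(L\otimes H'+S\otimes L').
\]
In each case the first term is sparse and the bracket has small rank. For composition, $H$ is a direct sum of polynomially many copies of the first output matrix. By the condition on the number of outputs, it has at most $m^{O(1)}$ times as many rows as $H'$. The arbitrary constant $c$ absorbs this factor.
\end{proof}

\begin{lemma}\label{lem:sources}
\textup{(a)} If $T\to T'$ and $|T|=|T'|$, then $[T]\Rightarrow[T']$.

\textup{(b)} Inverse Fourier matrices are non-rigid, uniformly over all orders $Q\le 2^{Cm}$, for any constant $C$.
\end{lemma}
\begin{proof}
(a) We follow~\cite{Alman}. The output matrix is a fixed $q\times q$ matrix, so it is a product of diagonal matrices and matrices $G=I+\lambda E_{a,b}$ with $a\ne b$. By the proof of Lemma~\ref{lem:closure}, it suffices to treat $G^{\otimes m}$. Its rows and columns are strings of length $m$. An entry is nonzero only if the column arises from the row by changing some symbols $a$ to $b$.

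Put into $L$ the rows with more than $(1/q+\xi)m$ symbols $a$, and the columns with fewer than $(1/q-\xi)m$. By Hoeffding's inequality, $\rank L\le 2e^{-2\xi^2m}q^m$. Each remaining nonzero entry changes at most $2\xi m$ symbols. For small $\xi$, there are at most $2^{\delta m}$ such entries per row.

(b) If $Q\le2^{\delta m}$, take $L=0$. Otherwise use $-2jk=(j-k)^2-j^2-k^2$, which shows that the matrix is Toeplitz up to scaling rows and columns. Apply Lemma~\ref{lem:DL} with $\delta/C$. It reduces the rank by a factor $\exp(m^{\Omega(1)})$, which exceeds every power of $m$. For a fixed support of $S$, the decomposition is a solution of a system of polynomial equations over $\F$. By the Nullstellensatz it can be chosen over $\F$.
\end{proof}

For real numbers $k,a,b,c\ge1$, define the \emph{resource}
\[
R(k,a,b,c)=\big(\ang{\lceil k^m\rceil}\otimes\ang{\lceil a^m\rceil,\lceil b^m\rceil,\lceil c^m\rceil}\big)_m .
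\]
Changing any of the four integers by a polynomial factor gives an equivalent sequence: pad with zeros in one direction, and split into polynomially many blocks in the other. In particular, tensoring resources multiplies their parameters. By copying inputs, we also have
\begin{equation}\label{eq:copy}
R(ka^2,1,b,1)\Rightarrow R(k,a,b,a)\Rightarrow R(1,a\sqrt k,b,a\sqrt k).
\end{equation}
The goal of this section is the following.

\begin{proposition}\label{prop:light}
For all $0<\beta<1/2$ and $\eta>0$ there is a $\rho>1$ with $R(\rho^2,1,\rho^\eta,1)\Rightarrow R(1,\rho,\rho^\beta,\rho)$.
\end{proposition}

\subsection{Separating sums}

The \emph{$x$-sum} of maps $T_h$ with a common first argument is $(x,(y_h)_h)\mapsto(T_h(x,y_h))_h$. The \emph{$z$-sum} of maps with a common output space is $((x_h)_h,(y_h)_h)\mapsto\sum_hT_h(x_h,y_h)$.

\begin{lemma}\label{lem:sep}
Let $T=T_m$ be a sum of $M\le2^{O(m)}$ maps, each of which can be identified with $T^*=T^*_m$. Then
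\[
\ang M\otimes T\Rightarrow\ang M\otimes\ang{1,1,M}\otimes T^*\ \text{ for an $x$-sum},\qquad
\ang M\otimes T\Rightarrow\ang M\otimes\ang{1,M,1}\otimes T^*\ \text{ for a $z$-sum}.
\]
\end{lemma}
\begin{proof}
All of $g,h,u,v$ range over $0,\dots,M-1$. For an $x$-sum, put
\[
x(t)=\sum_g\eps^{g^2}x_gt^g,\qquad y_h(t)=\sum_u\eps^{2hu}y_{h,u}t^u .
\]
Since $g^2+2h(h+v-g)=(g-h)^2+h^2+2hv$, the coefficient of $t^{h+v}$ in $T_h(x(t),y_h(t))$ is
\[
\eps^{h^2+2hv}\big(T_h(x_h,y_{h,v})+O(\eps)\big).
\]
For a $z$-sum, put
\[
x_h(t)=\sum_u\eps^{-2hu}x_{h,u}t^u,\qquad y_h(t)=\sum_v\eps^{2hv-h^2}y_{h,v}t^{M+h-v}.
\]
A term contributing to $t^{M+g}$ has $u-v=g-h$, so its power of $\eps$ is $(g-h)^2-g^2$. Hence the coefficient of $t^{M+g}$ in $\sum_hT_h(x_h(t),y_h(t))$ is
\[
\eps^{-g^2}\Big(\sum_uT_g(x_{g,u},y_{g,u})+O(\eps)\Big).
\]
In both cases the degree in $t$ is less than $3M$, so we evaluate $T$ at the $3M$-th roots of unity and interpolate. The output matrix is an inverse Fourier matrix tensored with an identity, followed by selecting and scaling a third of the rows. It is non-rigid by Lemma~\ref{lem:sources}(b). Both sides of each claimed reduction have the same number of outputs.
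\end{proof}

Fix $0<\beta<1/2$. The \emph{worth} of a resource is $w(R(k,a,b,c))=2\ln b-\beta\ln(ac)$. It is additive under tensor products. For a map $T$, define
\[
\varphi(T)=\sup\Big\{\frac{w(R')-w(R)}{\tau}\ :\ [T]^{\otimes\tau}\otimes R\Rightarrow R'\Big\},\qquad f(T)=\varphi(T)+\beta\ln|T|,
\]
where $\tau$ is a positive integer and $R,R'$ are resources. Infinite values are allowed. A map and its mirror have the same value.

\begin{lemma}\label{lem:value}
Let $T_1,\dots,T_\ell$ be maps with $f(T_s)>-\infty$.

\textup{(a)} If $T\otimes\ang{1,1,N}$ reduces to their $x$-sum, and $\sum_s|T_s|=N|T|$, then $f(T)\ge\sum_s\theta_sf(T_s)$, where $\theta_s=|T_s|/(N|T|)$.

\textup{(b)} If $T\otimes\ang{1,N,1}$ reduces to their $z$-sum, and $|T_s|=|T|$, then $f(T)\ge\frac1\ell\sum_sf(T_s)+2\ln(\ell/N)$.
\end{lemma}
\begin{proof}
In (b), put $\theta_s=1/\ell$. Let $\Sigma$ be the sum in question. For each $T_s$, choose a reduction whose value approaches $\varphi(T_s)$. Take $\tau$ so that each $\theta_s\tau$ is a multiple of the exponent used in that reduction.

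By Lemma~\ref{lem:sources}(a), the given reduction yields a light reduction to $[\Sigma]^{\otimes\tau}$. The map $\Sigma^{\otimes\tau m}$ is a sum of the same kind, indexed by strings of length $\tau m$. Keep only the strings in which each $s$ occurs $\theta_s\tau m$ times. Up to a polynomial factor there are $\mu^m$ of them, where $\ln\mu=-\tau\sum_s\theta_s\ln\theta_s$. In (a), this keeps an inverse polynomial fraction of the outputs, because $\theta_s$ is proportional to $|T_s|$. In (b), it keeps all outputs. So this step is light, and Lemma~\ref{lem:sep} gives
\begin{align*}
\text{(a)}\quad [T]^{\otimes\tau}\otimes R(\mu,1,1,N^\tau)&\Rightarrow R(\mu,1,1,\mu)\otimes\bigotimes_s[T_s]^{\otimes\theta_s\tau},\\
\text{(b)}\quad [T]^{\otimes\tau}\otimes R(\mu,1,N^\tau,1)&\Rightarrow R(\mu,1,\mu,1)\otimes\bigotimes_s[T_s]^{\otimes\theta_s\tau}.
\end{align*}
Tensor with the resources consumed by the chosen reductions, and apply those reductions. In (a) we obtain
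\[
\varphi(T)\ge\sum_s\theta_s\big(\varphi(T_s)+\beta\ln(\theta_sN)\big),
\]
which is the claim since $\theta_sN=|T_s|/|T|$. In (b) we have $\mu=\ell^\tau$, and the claim follows directly.
\end{proof}

\subsection{Polynomial multiplication}

Consider the trilinear forms
\[
\Pi(a,b)=\sum_{0\le i<a,\ 0\le j<b}u_iv_jw_{i+j},\qquad
\bar\Pi(a,h)=\sum_{0\le i<a,\ 0\le j<h}u_iv_{i+j}w_j .
\]
Taking $u,v$ as inputs and $w$ as output, they define the polynomial product $\Mul(a,b)$ and the middle product $\Mid(a,h)$. These have $a+b-1$ and $h$ outputs, respectively. A \emph{degeneration} of a trilinear form is a linear substitution over $\F(\eps)$ in each group of variables, followed by the limit $\eps\to0$. It gives a reduction whichever group is taken as the output.

\begin{lemma}\label{lem:degen}
Let $N=a+b+h-1$. The sum of $N$ copies of $\Pi(a,b+1)$ degenerates to the sum of $N+1$ copies of $\Pi(a,b)$ and one copy of $\bar\Pi(a,h)$, the last with $u$ reversed. In both sums the copies share $u$ and have disjoint variables $v,w$. The size of each group of variables is unchanged.
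\end{lemma}
\begin{proof}
Regard $u$ as a polynomial that acts by multiplication from an input space $E$ to an output space $E'$. Suppose $E_0\subseteq E$ and $E_0'\subseteq E'$ are subspaces with $uE_0\subseteq E_0'$ for all $u$. Scale a complement of $E_0$ by $\eps$ and a complement of $E_0'$ by $1/\eps$. In the limit we get the sum of the restriction $E_0\to E_0'$ and the quotient $E/E_0\to E'/E_0'$, and no dimension is lost. We apply this twice.

Let $\F[t]_{<b}$ denote the polynomials of degree less than $b$. First take $E=\F[t]_{<b+1}^N$ and $E'=\F[t]_{<a+b}^N$. Let $E_0,E_0'$ be the kernels of $(f_0,\dots,f_{N-1})\mapsto\sum_it^if_i$ on these spaces. The images are $\F[t]_{<b+N}$ and $\F[t]_{<a+b+N-1}$, so the quotient is $\Pi(a,b+N)$. Counting dimensions shows that $E_0$ consists of the tuples $f_i=tg_i-g_{i-1}$, with $g_0,\dots,g_{N-2}\in\F[t]_{<b}$ and $g_{-1}=g_{N-1}=0$. The same holds for $E_0'$ with $a+b-1$ in place of $b$. So the restriction is $N-1$ copies of $\Pi(a,b)$.

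Next, in $\Pi(a,b+N)$, let $E_0$ be spanned by the first $b$ and last $b$ monomials. Let $E_0'$ be spanned by the first $a+b-1$ and last $a+b-1$ monomials. The restriction is two more copies of $\Pi(a,b)$. The quotient has $a+h-1$ inputs and $h$ outputs, and it is $\bar\Pi(a,h)$ with $u$ reversed.
\end{proof}

\begin{lemma}\label{lem:growth}
$f(\Mul(n,n))\ge\frac12\ln n-O(1)$. In particular, $\varphi(\Mul(n,n))>0$ for some $n$.
\end{lemma}
\begin{proof}
Abbreviate $F(a,b)=f(\Mul(a,b))=F(b,a)$ and $G(a,h)=f(\Mid(a,h))$. Setting inputs to zero gives $\Mid(a,h)\to\ang{1,1,h}$, so $G\ge0$. Also $\Mul(a,1)=\ang{a,1,1}$, so $F(a,1)\ge0$. With $N=a+b+h-1$, Lemmas~\ref{lem:value} and~\ref{lem:degen} give
\begin{align}
F(a,b+1)&\ge(1-\theta)F(a,b)+\theta\, G(a,h),&\theta&=\frac{h}{N(a+b)},\label{eq:1}\\
G(a,h+1)&\ge(1-\theta')G(a,h)+\theta'F(a,b),&\theta'&=\frac{a+b-1}{N(h+1)},\label{eq:2}\\
G(a+1,h)&\ge G(a,h)+2\ln\Big(1+\frac2{2a+h-1}\Big).\label{eq:3}
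\end{align}
For~\eqref{eq:1}, take $w$ as the output. By induction on $b$, this also shows $F\ge0$. For~\eqref{eq:2}, take $v$ as the output and exchange $b$ and $h$ in Lemma~\ref{lem:degen}. For~\eqref{eq:3}, take $u$ as the output and use Lemma~\ref{lem:degen} with parameters $(h,a,a)$. The resulting $z$-sum consists of $2a+h$ copies of $\Mid(a,h)$ and one copy of its mirror.

Suppose $F(n,n)\ge s$ and $G(n,2n)\ge s+1$ for a real number $s$. By~\eqref{eq:3},
\[
G(n+1,2n)\ge s+1+\tfrac1n-O(n^{-2}).
\]
In the next four steps, every coefficient $\theta$ or $\theta'$ equals $\frac1{4n}+O(n^{-2})$. Using~\eqref{eq:1} with $(a,b,h)=(n,n,2n)$ and then with $(n+1,n,2n)$, we get
\[
F(n+1,n)=F(n,n+1)\ge s+\tfrac1{4n-1},\qquad F(n+1,n+1)\ge s+\tfrac1{2n}-O(n^{-2}).
\]
Using~\eqref{eq:2} with $a=n+1$, $b=n$ and $h=2n,\ 2n+1$, we get
\[
G(n+1,2n+2)\ge s+1+\tfrac1{2n}-O(n^{-2}).
\]
So the hypothesis holds for $n+1$ with $s$ increased by $\frac1{2n}-O(n^{-2})$. It holds for $n=1$ with $s=-1$, and summing proves the first claim. The second follows because $\varphi(\Mul(n,n))=F(n,n)-\beta\ln(2n-1)$ and $\beta<1/2$.
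\end{proof}

\subsection{Proof of Proposition~\ref{prop:light}}

Fix $n$ with $\varphi(\Mul(n,n))>0$. Interpolation gives $\ang{2n-1}\to\Mul(n,n)$, with equally many outputs on both sides. By Lemma~\ref{lem:sources}(a) and the definition of $\varphi$, there is therefore a light reduction from one resource to another of larger worth. Tensoring it with its mirror gives
\[
R(k,a,b,a)\Rightarrow R(k',a',b',a'),\qquad b_0>a_0^{\beta},\quad\text{where } a_0=a'/a,\ \ b_0=b'/b .
\]
A reduction cannot increase the dimension of the span of the outputs, or the number of essential variables in the first argument, since both are matrix ranks. Hence $k'a'^2\le ka^2$ and $k'a'b'\le kab$. Lightness gives $ka^2\le k'a'^2$. It follows that $k=k'a_0^2$ and $b_0\le a_0$. Together with $b_0>a_0^\beta$, this forces $a_0,b_0>1$.

With $K=R(k',a,b,a)$, the reduction reads
\[
R(a_0^2,1,1,1)\otimes K\Rightarrow R(1,a_0,b_0,a_0)\otimes K .
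\]
The factor $K$ is returned, so we can reuse it, as in Sch\"onhage's argument~\cite{Sch}. Apply the reduction $j$ times, and use~\eqref{eq:copy} before and after. With $\rho=a\sqrt{k'}\,a_0^j$, we get
\[
R(\rho^2,1,b,1)\Rightarrow R(k'a_0^{2j},a,b,a)\Rightarrow R(k',aa_0^j,bb_0^j,aa_0^j)\Rightarrow R(1,\rho,bb_0^j,\rho).
\]
For a large constant $j$ we have $b\le\rho^\eta$ and $bb_0^j\ge\rho^\beta$. Padding the inner dimensions with zeros finishes the proof.\qed

\section{Selected Coefficients}\label{sec:select}

We now prove Theorem~\ref{thm:select}. Choose $\beta'\in(\beta,1/2)$ and $0<\nu\le1/2$ with $(1-\nu)\beta'\ge\beta$. Put $\eta=\min(\nu/30,\delta/5)$ and $\xi=\eta/5$.

\subsection{A constant-size identity}

\begin{lemma}\label{lem:block}
There is an integer $a$ with $a^\eta\ge4$ such that the following holds for $b=\lceil a^{\beta'}\rceil$, $g=\lfloor a^\eta\rfloor$, and every integer $1\le Q\le a^2$. There is a reduction
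\[
\ang r\otimes\ang{1,g,1}\to\ang{a,b,a}\otimes\Mul(Q,Q)
\]
with output matrix $H=L+S$ such that, for $q=a^2(2Q-1)$ and $k=\rank L$:
\begin{enumerate}\itemsep0pt
\item $q\le r\le a^\eta q\le a^5$;
\item $S$ has at most $a^\eta$ nonzero entries per row;
\item $k^\xi r^{1-\xi}\le q/16$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:light} with $\beta'$ and $\eta$, and take $a=\lceil\rho^m\rceil$. Tensor the resulting reduction with $\ang{2Q-1}\to\Mul(Q,Q)$, obtained by interpolation at roots of unity. Then $r\le m^{c_1}q$ for a constant $c_1$, and we can ensure $r\ge q$ by adding unused products. By Lemmas~\ref{lem:closure} and~\ref{lem:sources}(b), the output matrix is non-rigid, uniformly in $Q$. So for large $m$ we have the second property and $k\le q/m^{(c_1+1)/\xi}$. The first and third properties follow, since $a$ is exponential in $m$.
\end{proof}

From now on $a$ is a constant. Put
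\[
s=\lceil\log_aN^{1-\nu}\rceil,\qquad N_0=a^s,\qquad Q=\lceil p^{1/s}\rceil,\qquad \mu=\lceil\xi s\rceil .
\]
Then $Q\le a^2$ and $b^s\ge D$. We will use the bounds
\begin{equation}\label{eq:sizes}
q^s\le4^spN_0^2,\qquad r^\mu=O(N_0^\eta),\qquad g^s\le N_0^\eta,\qquad 4^s\le N_0^\eta .
\end{equation}
Padding with zeros, split $X$ into $N_1=\lceil N/N_0\rceil=\Theta(N^\nu)$ bands of $N_0$ rows, and $Y$ into $N_1$ bands of $N_0$ columns.

Writing exponents in base $Q$ turns each entry into a polynomial in $s$ variables, of degree less than $Q$ in each. The product of two bands is then an instance of $(\ang{a,b,a}\otimes\Mul(Q,Q))^{\otimes s}$. A coefficient of the original product is the sum of at most $2^s$ outputs of this map, one for each pattern of carries. So it suffices to answer queries for those outputs.

We remove $\eps$ by interpolation. Multiplying $H$ by a polynomial with constant term $1$, we may assume that the map computed in Lemma~\ref{lem:block} is polynomial in $\eps$. Its $s$-th power has degree $O(s)$, and we want its value at $\eps=0$. Write $L=L'L''$, where $L''$ has $k$ rows. We run everything below for $O(s)$ positive integer values of $\eps$, avoiding the finitely many poles of $U,V,L',L'',S$, and interpolate.

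\subsection{Preprocessing}

\paragraph{Encoding the bands.}
Apply $U^{\otimes s}$ to each band $I$ of $X$, and $V^{\otimes s}$ to each band $I'$ of $Y$. This gives vectors $x^I_\ell$ and $y^{I'}_\ell$ of length $g^s$, for $\ell\in[r]^s$. Applying the Kronecker factors one at a time, the cost is
\[
\tO(N_1(rg)^s)=\tO(pN_1N_0^{2+3\eta})=\tO(pN^{2-\nu/2}).
\]
The outputs for the pair $(I,I')$ are the entries of $H^{\otimes s}\lambda^{I,I'}$, where $\lambda^{I,I'}_\ell=\ang{x^I_\ell,y^{I'}_\ell}$. We never compute the vectors $\lambda^{I,I'}$ in full.

\paragraph{Splitting the output matrix.}
Expand $(L+S)^{\otimes s}$. Among the terms with at least $\mu$ factors $L$, group together those whose first $\mu$ such factors are in the same positions. This gives
\begin{equation}\label{eq:split}
H^{\otimes s}=\sum_{J\subseteq[s],\ |J|<\mu}A_J+\sum_{J\subseteq[s],\ |J|=\mu}B_J .
\end{equation}
Here $A_J$ has $L$ in the positions of $J$ and $S$ elsewhere. The matrix $B_J$ has $L$ in the positions of $J$, has $S$ in the other positions before $\max J$, and has $H$ in the positions after $\max J$.

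\paragraph{Tabulating the low-rank terms.}
Let $B''_J$ be $B_J$ with every $L$ replaced by $L''$. We store $B''_J\lambda^{I,I'}$ for all $I,I'$ and all $J$ of size $\mu$.

To compute these vectors, first apply the factors $L''$. For fixed $\kappa\in[k]^J$ and $\ell\in[r]^{[s]\setminus J}$, we need the numbers
\[
\sum_{\ell'\in[r]^J}(L'')^{\otimes\mu}_{\kappa,\ell'}\,\ang{x^I_{(\ell',\ell)},y^{I'}_{(\ell',\ell)}}\qquad\text{for all }I,I'.
\]
They form one matrix product of shape $(N_1,r^\mu g^s,N_1)$. By~\eqref{eq:sizes}, its inner dimension is $O(N^{2\eta})\le N_1^{0.1}$, so it costs $N_1^{2+o(1)}$. There are $k^\mu r^{s-\mu}$ such products for each $J$. We then apply the remaining factors $S$ and $H$ one at a time, at a cost of $\tO(k^\mu r^{s-\mu})$ per pair $(I,I')$.

Since $k\le r$ and $\mu\ge\xi s$, Lemma~\ref{lem:block} gives $k^\mu r^{s-\mu}\le(q/16)^s$. Summing over the at most $2^s$ sets $J$, the total cost is
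\[
2^s\,(q/16)^s\,N_1^{2+o(1)}\le2^{-s}\,p\,N^{2+o(1)}.
\]
As $s=\Theta(\log N)$, the preprocessing takes $O(pN^{2-\gamma})$ operations for some $\gamma>0$.

\subsection{Queries}

We evaluate the requested row of~\eqref{eq:split} term by term. A row of $A_J$ has at most $r^\mu a^{\eta s}$ nonzero entries. For each of them we compute the corresponding entry of $\lambda^{I,I'}$ as an inner product of length $g^s$. An entry of $B_J\lambda^{I,I'}$ is a linear combination of $k^\mu$ stored numbers.

There are at most $2^s$ sets $J$ and $2^s$ carry patterns. By~\eqref{eq:sizes}, a query takes
\[
\tO(4^sr^\mu a^{\eta s}g^s)=\tO(N^{4\eta})
\]
operations, and $4\eta<\delta$.

There are finitely many choices of $Q$, so all constants lie in one fixed number field. Over a common denominator, every intermediate number has polylogarithmically many bits. Exact arithmetic therefore adds only a polylogarithmic factor. Finally, the sequence of operations does not depend on the coefficients of $X$ and $Y$, as required in Lemma~\ref{lem:count}. This proves Theorem~\ref{thm:select}.\qed

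\section{Applications}\label{sec:appl}

\subsection{Extending a parsed string}

In a scored grammar each production has a nonnegative integer cost. The \emph{score} of a string for a nonterminal is the least cost of deriving the string from it. Following~\cite{BGSV}, the grammar is BD if adding a terminal at either end of a nonempty string changes every score by $O(1)$.

\begin{proof}[Proof of Theorem~\ref{thm:append}]
Let $d=\lfloor n^\beta\rfloor$. Entry $(i,j)$ of the table holds the scores of the substring from position $i$ to position $j-1$. The new columns are $J=\{n+2,\dots,n+d+1\}$. We fill the rows $i\ge n+1$ by the cubic dynamic program, in time $O(d^3)$.

The rows $i\le n$ are filled by a recursion in the style of Valiant's parser~\cite{Val}. When it is called on an interval $I$ of rows, all split points $k\le n$ to the right of $I$ have been taken into account for the entries in $I\times J$.

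If $|I|\le d$, each entry has $O(d)$ split points left, and we finish by dynamic programming. These calls cost $O(nd^2)\le O(n^{7/4}\sqrt d)$ in total. Otherwise, split $I$ into a left half $I_1$ and a right half $I_2$. Recurse on $I_2$, account for the split points in $I_2$ for the rows in $I_1$, and recurse on $I_1$. The middle step is one $(\min,+)$-product per production, of the blocks $I_1\times I_2$ and $I_2\times J$. The first block belongs to the old table and is a BD matrix.

Fix $\beta'\in(\beta,1/2)$, and consider such a product with $|I_1|,|I_2|=\Theta(m)$. Split $J$ into groups of size $d'=\Theta(\min(d,m^{\beta'}))$. Since $d'=\Omega(m^\beta)$, Theorem~\ref{thm:general} with $\delta=\beta/4$ handles a group in time $O(m^{2-\gamma}\sqrt{d'})$, for some $0<\gamma\le\beta/4$. As $d/d'=O((n/m)^{1/2})$, the $O(n/m)$ products of this size cost
\[
O\Big(\frac nm\cdot\frac d{d'}\cdot m^{2-\gamma}\sqrt{d'}\Big)=O\big(nm^{1-\gamma}(n/m)^{1/4}\sqrt d\big)=O(n^{2-\gamma}\sqrt d).
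\]
There are $O(\log n)$ levels, and we absorb this factor by decreasing $\gamma$.
\end{proof}

\subsection{Selected entries}

\begin{corollary}\label{cor:select}
For all $0<\beta<1/2$ and $\kappa>0$ there is a $\gamma>0$ such that the following hold deterministically.
\begin{enumerate}\itemsep0pt
\item Any $N^{2-\kappa}$ entries of an integer matrix product of shape $(N,N^\beta,N)$ can be computed in time $O(N^{2-\gamma})$. In particular, this bound holds for counting the triangles through $N^{2-\kappa}$ given edges between the large parts of a tripartite graph with parts of sizes $N,N^\beta,N$.
\item After preprocessing in time $O(N^{2-\gamma})$, any column of such a product can be computed in time $O(N^{1+\kappa})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Theorem~\ref{thm:select} with $p=1$ and $\delta=\kappa/2$.
\end{proof}

With $\kappa<\beta$, the second statement refutes the $v$-hinted Mv conjecture of~\cite{BNS} for every hint dimension $N^\beta$ with $0<\beta<1/2$. In~\cite{AV} it was refuted for $\beta<0.1204$.

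\end{document}
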